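\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\frag}{\mathrm{frag}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Alg}{\texttt{OrderedCycles}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}\hspace{0.5em}}
  {\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{\bf On the Optimal Size of Resilient Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanner is $\sigma$-resilient if the largest factor by which the failure of an edge increases its distances is at most $\sigma$, or at most the corresponding factor in the underlying graph. For $\sigma\geq 3$, Ausiello, Franciosa, Italiano and Ribichini obtained such spanners with $O(Wn^{3/2})$ edges, where $W$ is the aspect ratio of the weights. We improve this to $O(kWn^{1+1/k})$ edges for $\sigma\geq 2k-1$, in the same running time. For every fixed $\sigma$ and all $W\leq n^{1/6}$ our construction has optimal worst-case size, without assuming the girth conjecture; in particular, the factor $W$ cannot be removed. For logarithmic $\sigma$ and $W$ up to a small power of $n$, the optimal size is $\Theta(Wn\log n)$.
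\end{abstract}

\section{Introduction}

A spanner replaces a graph by a sparse subgraph with nearly the same distances. Formally, a spanning subgraph $S$ of a weighted graph $G$ is a \emph{$t$-spanner} if $d_S(x,y)\leq t\cdot d_G(x,y)$ for all vertices $x,y$~\cite{PS89}. The size of spanners is governed by the function $\gamma(n,k)$, the largest number of edges of an $n$-vertex graph with no cycle of at most $2k$ edges. Every $n$-vertex graph has a $(2k-1)$-spanner with at most $\gamma(n,k)=O(n^{1+1/k})$ edges, and some graphs need $\gamma(n,k)$ edges~\cite{ADDJS93}. The girth conjecture of Erd\H{o}s asserts that $\gamma(n,k)=\Theta(n^{1+1/k})$ for every fixed $k$, and it is known for $k=2,3,5$ (see~\cite{Wenger91}). In unweighted graphs one also studies \emph{$(\alpha,\beta)$-spanners}, in which $d_S(x,y)\leq\alpha\cdot d_G(x,y)+\beta$. There are $(k,k-1)$-spanners with $O(kn^{1+1/k})$ edges and $(1,6)$-spanners with $O(n^{4/3})$ edges~\cite{BKMP10}, and $(1,4)$-spanners with $\tilde O(n^{7/5})$ edges~\cite{Chechik13}.

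None of these guarantees survives the failure of an edge. The fault-tolerant spanners of Chechik et al.~\cite{CLPR10} keep their stretch after failures, but a single distance may still grow by a much larger factor in the spanner than in the graph. To control this growth, Ausiello, Franciosa, Italiano and Ribichini~\cite{AFIR} defined the \emph{fragility} of an edge $e$ of $G$ as
$$\frag_G(e)=\max_{x,y}\frac{d_{G\setminus e}(x,y)}{d_G(x,y)},$$
where $x,y$ range over distinct vertices connected in $G$. They called a spanner $R$ of $G$ \emph{$\sigma$-resilient} if $\frag_R(e)\leq\max\{\sigma,\frag_G(e)\}$ for all $e\in R$.

Let $G$ have $n$ vertices, $m$ edges and \emph{aspect ratio} $W=w_{\max}/w_{\min}$. The main theorem of~\cite{AFIR} states that, for $\sigma\geq t\geq 3$, any $t$-spanner can be made $\sigma$-resilient by adding $O(Wn^{3/2})$ edges, in $O(mn+n^2\log n)$ time. Its proof gives a milder dependence on $W$ for $\sigma\geq5$, but never a bound below $n^{3/2}$, even for unweighted graphs and very large $\sigma$. Ausiello et al.\ ask whether their bound is tight or can be improved for $\sigma>3$. We know of no later improvement (see the survey~\cite{Survey}), and of no lower bound for $\sigma\geq3$ beyond the one for ordinary spanners.

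\vspace{0.3cm}
\noindent\textbf{Our contribution.}
We answer this question. Let $\sigma\geq3$, $k=\floor{(\sigma+1)/2}$ and $\gamma=\gamma(n,k)$. We show that any $t$-spanner with $t\leq\sigma$ can be made $\sigma$-resilient by adding
$$O\bigl(W\gamma\cdot\min\{k,\log n\}\bigr)=O\bigl(kWn^{1+1/k}\bigr)$$
edges, in $O(mn+n^2\log n)$ time (Theorems~\ref{th:size} and~\ref{th:time}). Thus, for fixed $\sigma$ and bounded $W$, resilience costs only a constant factor over the worst-case size of an ordinary spanner. The algorithm adds shortest cycles in order of length, and the analysis charges them to a short cycle basis of a sparse auxiliary graph.

We complement this with two lower bounds. The first (Theorem~\ref{th:lowerW}) is
$$\Omega\bigl(\min\{W\gamma/\sigma,\ (n\gamma)^{2/3}\}\bigr).$$
Hence, for every fixed $\sigma$ and all $W\leq n^{(k-1)/(3k)}$, the optimal size is $\Theta(W\gamma)$, whatever the true growth of $\gamma$ is. In this range of weights, the bound of~\cite{AFIR} is tight exactly when $\sigma<5$. With unrestricted weights, a $3$-resilient $3$-spanner may need $\Omega(n^{5/3})$ edges.

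The second lower bound (Theorem~\ref{th:lowerlog}) is $\Omega(Wn\log n)$, valid whenever $\sigma W\leq n^{1/50}$. It matches our upper bound for $\sigma\geq\log n$. So the factor $k$ in $O(kWn^{1+1/k})$ cannot be dropped either. Ordinary spanners of logarithmic stretch have linear size, whereas resilient ones do not, even in unweighted graphs. The bounds are collected in Table~\ref{ta:results}.

\begin{table}[ht]
\begin{small}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Threshold $\sigma$ & Aspect ratio & Worst-case size & Ref.\\
\hline\hline
$\sigma\geq3$ & any & $O(Wn^{3/2})$ & \cite{AFIR}\\
\hline
$\sigma\geq3$ & any & $O(kWn^{1+1/k})$ & Theorem~\ref{th:size}\\
\hline
fixed & $W\leq n^{(k-1)/(3k)}$ & $\Theta(W\gamma)$ & Theorem~\ref{th:main}(a)\\
\hline
$\sigma\geq\log n$ & $W\leq n^{1/50}/\sigma$ & $\Theta(Wn\log n)$ & Theorem~\ref{th:main}(b)\\
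\hline
$\sigma\geq3$ & unbounded & $\Omega((n\gamma)^{2/3})$, \ $O(\DP(n,\gamma))$ & Theorem~\ref{th:main}(c)\\
\hline
\end{tabular}
\caption{Size of $\sigma$-resilient $\sigma$-spanners. Here $k=\floor{(\sigma+1)/2}$, $\gamma=\gamma(n,k)$, and $\DP(n,p)$ is the worst-case size of a weighted distance preserver for $p$ pairs.}\label{ta:results}
\end{center}
\end{small}
\end{table}

We do not determine the optimal size for very large $W$. We reduce that case to the extremal problem for weighted distance preservers of Coppersmith and Elkin~\cite{CE06}, and for $\sigma\geq\log n$ we also give a reduction in the opposite direction.

Section~\ref{se:prelim} fixes notation and recalls the facts we use. The lower bounds are in Section~\ref{se:negative}. In Section~\ref{se:spanners} we give the algorithm (Section~\ref{se:algorithm}), bound the size of its output (Section~\ref{se:size}), implement it (Section~\ref{se:computing}), and combine the upper and lower bounds (Section~\ref{se:optimal}). Section~\ref{se:conclusions} states what remains open.

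\section{Preliminaries}\label{se:prelim}

Graphs are simple and undirected, with positive real edge weights $w$. The \emph{length} $w(P)$ of a path or cycle $P$ is its total weight, and $|H|$ is the number of edges of a graph $H$. Logarithms are in base 2. Throughout, $\sigma\geq3$ is real and $k=\floor{(\sigma+1)/2}$, so that
$$2k-1\leq\sigma<2k+1.$$
We write $\gamma$ for $\gamma(n,k)$ and assume that $n$ exceeds a suitable absolute constant. Constants hidden in asymptotic notation are absolute, unless we say that $\sigma$ is fixed. We use the classical estimates (see~\cite[Chapter III]{Bollobas})
\begin{equation}\label{eq:girth}
n-1\leq\gamma(n,j)\leq n^{1+1/j}+n,\qquad \gamma(n,j)=\Omega\bigl(n^{1+1/(2j)}\bigr)\qquad(j\geq1).
\end{equation}

Let $\rho(n,\sigma,W)$ be the least number such that every graph with at most $n$ vertices and aspect ratio at most $W$ has a $\sigma$-resilient $\sigma$-spanner with at most that many edges. We allow $W=\infty$. A lower bound on $\rho$ applies to $\sigma$-resilient $t$-spanners for every $t\leq\sigma$. Similarly, $\DP(n,p)$ is the least number such that, for every weighted graph with at most $n$ vertices and every set of at most $p$ connected pairs, some subgraph with at most that many edges preserves the distances of these pairs exactly.

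Following~\cite{AFIR}, a \emph{backup path} for $e=(u,v)$ is a shortest $u$--$v$ path in $G\setminus e$, and a \emph{short cycle} for $e$ is a shortest cycle of $G$ through $e$, that is, $e$ together with a backup path. We denote its length by $c_G(e)$, with $c_G(e)=\infty$ for a bridge. By~\cite[Lemma 1]{AFIR}, the maximum defining the fragility of $e$ is attained at its endpoints. Hence, in any graph $H$ containing $e$,
\begin{equation}\label{eq:frag}
\frag_H(e)=\frac{d_{H\setminus e}(u,v)}{d_H(u,v)}=\max\left\{1,\frac{d_{H\setminus e}(u,v)}{w(e)}\right\}.
\end{equation}
In particular, adding edges to $H$ never increases $\frag_H(e)$. The next lemma is Theorem 7 of~\cite{AFIR}, stated in terms of $\gamma$.

\begin{lemma}\label{le:few}
An $n$-vertex graph has at most $\gamma$ edges of fragility greater than $\sigma$.
\end{lemma}
\begin{proof}
Otherwise some cycle consists of at most $2k$ such edges. By~(\ref{eq:frag}), its heaviest edge has fragility at most $2k-1\leq\sigma$, a contradiction.
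\end{proof}

All our lower bounds use the following observation.

\begin{lemma}\label{le:forced}
If $\frag_G(e)>\sigma$ and $e$ is not a bridge of $G$, then every $\sigma$-resilient $\sigma$-spanner $R$ of $G$ contains a short cycle for $e$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$. Since $d_{G\setminus e}(u,v)>\sigma\cdot d_G(u,v)$, the spanner contains $e$. Resilience gives $\frag_R(e)\leq\frag_G(e)$, so $d_{R\setminus e}(u,v)\leq d_{G\setminus e}(u,v)$ by~(\ref{eq:frag}).
\end{proof}

Finally, the \emph{cycle space} of a graph is the span over $\mathbb{F}_2$ of the incidence vectors of its cycles, and a \emph{cycle basis} is a basis of this space that consists of cycles. If $T$ is a spanning forest (one tree in each component) and $X$ is the set of edges outside $T$, then restriction to the coordinates in $X$ is an isomorphism from the cycle space onto $\mathbb{F}_2^X$.

\section{Negative results}\label{se:negative}

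We show in turn that the factor $W$ is necessary, that a factor $\log n$ is necessary, and that resilient spanners with unbounded weights can encode distance preservers.

\subsection{The dependence on the weights}

The plan is to take a densest graph $B$ of large girth and to route the backup paths of its edges through a separate graph $H$, where each path uses many edges of its own. As in the distance preserver lower bounds of~\cite{CE06}, convexity makes the shortest paths in $H$ unique. The difficulty is that the pairs to be connected are dictated by $B$, whose structure is unknown. We therefore build $H$ so that a random placement works for every $B$.

\begin{lemma}\label{le:layered}
Let $B$ be a bipartite graph with $p$ edges and maximum degree at most $\Delta$, let $L,N$ be positive integers, and let $0<\eta\leq1$. There are a graph $H$ with $(L+1)N$ vertices and weights in $(1,1+\eta/L]$, and a map $f:V(B)\to V(H)$, with the following properties. For every edge $e=(u,v)$ of $B$, the shortest path $P_e$ between $f(u)$ and $f(v)$ in $H$ is unique and has $L$ edges. Moreover,
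$$\Bigl|\bigcup_{e\in B}P_e\Bigr|\geq\frac{pL}{1+2\Delta L/N+pL/N^2}.$$
\end{lemma}
\begin{proof}
The vertices of $H$ are the pairs $(x,i)$ with $x\in\Z_N$ and $0\leq i\leq L$. For $1\leq i\leq L$, $x\in\Z_N$ and $z\in\{0,\ldots,N-1\}$, join $(x,i-1)$ to $(x+z,i)$ by an edge of weight
$$1+\varepsilon\,(1+z^2+iz/L),$$
where $\varepsilon>0$ is so small that no weight exceeds $1+\eta/L$.

We determine the shortest paths from $(x,0)$ to $(x+D,L)$, where $0\leq D<N$. A path with $L$ edges has length at most $L+1$, and every other path has at least $L+2$ edges. So a shortest path has $L$ edges. Its steps $z_1,\ldots,z_L$ satisfy $\sum_i z_i\equiv D\pmod N$, and hence $\sum_i z_i\geq D$. They minimize
$$\sum_{i=1}^L\bigl(z_i^2+iz_i/L\bigr)=\sum_{i=1}^L\sum_{j=0}^{z_i-1}\bigl(2j+1+i/L\bigr).$$
The numbers $2j+1+i/L$, for $j\geq0$ and $1\leq i\leq L$, are positive, distinct, and ordered in the same way as the integers $jL+i$. The right-hand side adds at least $D$ of them. Its minimum is therefore attained only by taking the $D$ smallest, namely those with $jL+i\leq D$. Thus the shortest path is unique, and its steps are
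$$z_i(D)=\floor{(D+L-i)/L}.$$
For each $i$, at most $L$ values of $D$ give the same value of $z_i(D)$.

Let $U,U'$ be the sides of $B$. Choose $x_u\in\Z_N$ uniformly and independently for all $u\in V(B)$. Put $f(u)=(x_u,0)$ for $u\in U$ and $f(v)=(x_v,L)$ for $v\in U'$. For an edge $e=(u,v)$ with $u\in U$, let $D_e=(x_v-x_u)\bmod N$.

Fix $i$ and distinct edges $e=(u,v)$ and $e'=(u',v')$. The variables $D_e$ and $D_{e'}$ are uniform and independent, so $z_i(D_e)=z_i(D_{e'})$ with probability at most $L/N$. This bounds the probability that $P_e$ and $P_{e'}$ have the same $i$-th edge. If $e$ and $e'$ have no common endpoint, then $x_u,x_{u'},D_e,D_{e'}$ are independent. Given $D_e$ and $D_{e'}$, the two paths then meet in layer $i-1$ with probability $1/N$, so the bound improves to $L/N^2$.

For an edge $g$ of $H$, let $\mu(g)$ be the number of paths $P_e$ containing $g$. Then $\sum_g\mu(g)=pL$. Each edge of $B$ shares an endpoint with fewer than $2\Delta$ others, so
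$$\mathbb{E}\Bigl[\sum_g\mu(g)^2\Bigr]\leq pL\left(1+\frac{2\Delta L}{N}+\frac{pL}{N^2}\right).$$
Fix $f$ for which the sum is at most its expectation. By the Cauchy--Schwarz inequality, at least $(pL)^2/\sum_g\mu(g)^2$ edges have $\mu(g)>0$.
\end{proof}

\begin{theorem}\label{th:lowerW}
For all $\sigma\geq3$ and $W\geq1$,
$$\rho(n,\sigma,W)=\Omega\bigl(\min\{W\gamma/\sigma,\ (n\gamma)^{2/3}\}\bigr).$$
\end{theorem}
\begin{proof}
Take an $n$-vertex graph with $\gamma$ edges and no cycle of at most $2k$ edges. A random choice shows that there are two disjoint sets of $\floor{n/4}$ vertices with $p\geq\gamma/9$ edges between them. Keep only these vertices and edges. Let $\Delta=\ceil{8p/n}$, which is $O(p/n)$ by~(\ref{eq:girth}). Split every vertex $v$ into $\ceil{\deg(v)/\Delta}$ copies, giving each copy at most $\Delta$ of its edges. The resulting bipartite graph $B$ has at most $n/2+2p/\Delta\leq3n/4$ vertices. A cycle of $B$ is a closed trail of the original graph, so it has more than $2k$ edges, and hence at least $2k+2$.

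Since $2k+1>\sigma$, the only $\sigma$-spanner of the unweighted graph $B$ is $B$ itself. This proves the theorem for $W<\sigma$. For $W\geq\sigma$, apply Lemma~\ref{le:layered} with
$$L=\floor{\min\{W/\sigma,\ (n^2/p)^{1/3}\}},\qquad N=\floor{\frac{n}{8L}},\qquad \eta=\frac{2k+1-\sigma}{4}\in(0,1/2].$$
We have $1\leq L=O(n^{1/3})$ and $N=\Theta(n/L)$. Therefore $\Delta L/N=O(pL^2/n^2)$ and $pL/N^2=O(pL^3/n^2)$ are both $O(1)$, and the union of the paths $P_e$ has $\Omega(pL)$ edges.

Form $G$ from disjoint copies of $B$ and $H$. Give the edges of $B$ weight $2L$, and join every $u\in V(B)$ to $f(u)$ by a \emph{connector} of weight $(\sigma-\frac12)L$. Since $H$ has at most $n/4$ vertices, $G$ has at most $n$. All weights lie in $[1,\sigma L]\subseteq[1,W]$.

Let $e=(u,v)\in B$. The connectors of $u$ and $v$, together with $P_e$, form a $u$--$v$ path $P'_e$ with
$$2\sigma L<w(P'_e)\leq2\sigma L+\eta.$$
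We claim that $P'_e$ is the only backup path for $e$. Any $u$--$v$ path in $G\setminus e$ uses an even number of connectors, so it falls into one of four cases.
\begin{itemize}
\item It uses no connector. Then its length is at least $(2k+1)\cdot2L=2\sigma L+8\eta L$.
\item It uses at least four connectors. Then its length is at least $(4\sigma-2)L\geq2\sigma L+4L$.
\item It uses two connectors and an edge of $B$. Then its length is at least $2\sigma L+L$.
\item It uses two connectors and no edge of $B$. Then it consists of the connectors of $u$ and $v$ and a path of $H$ from $f(u)$ to $f(v)$.
\end{itemize}
In the first three cases the path is longer than $P'_e$. In the last case it is longer unless it equals $P'_e$, because $P_e$ is unique. This proves the claim, and it shows that $\frag_G(e)=w(P'_e)/(2L)>\sigma$.

By Lemma~\ref{le:forced}, every $\sigma$-resilient $\sigma$-spanner of $G$ contains all the paths $P_e$. So it has $\Omega(pL)=\Omega(\min\{pW/\sigma,(np)^{2/3}\})$ edges.
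\end{proof}

\subsection{The logarithmic factor}

For $\sigma\geq\log n$ only $O(n)$ edges have fragility above $\sigma$. In an unweighted graph we now want each of them to force $\Omega(\log n)$ further edges, so the graph must have dense parts. We surround these parts by long paths, so that a cycle which is not too long can enter them only once. The rest of such a cycle lies in a graph of maximum degree 3. There the number of relevant walks is small enough for a random gluing to destroy almost all unwanted cycles.

The dense parts are layered graphs with convexly placed directions, as in~\cite{Hesse03,CE06}. The gluing is a random lift~\cite{AL02}, analyzed by the usual step-by-step exposure of a walk~\cite{BS87}.

\begin{theorem}\label{th:lowerlog}
If $\sigma\geq3$, $W\geq1$ and $\sigma W\leq n^{1/50}$, then $\rho(n,\sigma,W)=\Omega(Wn\log n)$.
\end{theorem}
\begin{proof}
Rounding down, we may assume that $W$ is an integer. Let
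$$h=\floor{(\log n)/40},\qquad s=\ceil{\sigma},\qquad L=hsW,$$
and let $b=2^\delta$ be the power of two with $hW/2<b\leq hW$. Put
$$M=Lb^2,\qquad Q=M^2,\qquad N=\floor{n/(14QL)}.$$
We have $QL\leq L^7\leq(2hn^{1/50})^7=o(\sqrt n)$ and $\delta\leq\log h+(\log n)/50$. So, for large $n$,
\begin{equation}\label{eq:params}
N\geq\sqrt n\geq2^{20h},\qquad Q/N=o(1),\qquad 1\leq\delta\leq h.
\end{equation}

The set of \emph{directions} is $A=\{(j,j^2):1\leq j\leq b\}\subseteq\Z_M^2$. For $a,a_1,\ldots,a_L\in A$,
\begin{equation}\label{eq:convex}
a_1+\cdots+a_L=La\quad\text{implies}\quad a_1=\cdots=a_L=a.
\end{equation}
Indeed, write $a=(j,j^2)$ and $a_i=(j_i,j_i^2)$. As integers, all coordinates on both sides lie in $[1,M]$. So the equation holds over the integers, and it gives $\sum_i(j_i-j)^2=0$.

\medskip\noindent\emph{The graph.}
A \emph{module} consists of the following parts.
\begin{itemize}
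\item \emph{Layers}: the vertices $(x,i)$ with $x\in\Z_M^2$ and $0\leq i\leq L$, and a unit edge between $(x,i)$ and $(x+a,i+1)$ for all $x$, all $a\in A$ and all $i<L$.
\item For each $y\in\Z_M^2$, a complete binary tree $T_y$ of depth $\delta$, whose leaves are indexed by $A$. Every edge of the tree is replaced by a \emph{branch}, a path of $s$ edges of weight $W$.
\item For each $y\in\Z_M^2$, a \emph{stem}: a path of $2L$ unit edges from $(y,L)$ to the root of $T_y$.
\end{itemize}
The graph $G$ has $N$ left modules and $N$ right modules. Independently for each $x\in\Z_M^2$, choose a uniformly random perfect matching between the left and the right modules. For every matched pair, add
\begin{itemize}
\item a \emph{link}: a path of $L$ unit edges between the vertices $(x,0)$ of the two modules;
\item for each $a\in A$, a \emph{key} of direction $a$: an edge of weight $W$ between the leaves of index $a$ in the trees $T_{x+La}$ of the two modules.
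\end{itemize}
This link and its $b$ keys have \emph{label} $x$. There are $K=NQb$ keys. The leaf of index $a$ in $T_y$ is incident to exactly one key, whose label is $y-La$. By~(\ref{eq:convex}), keys at different leaves of one tree have different labels. As $bs\leq L$, the number of vertices is at most $2NQ\,(L+1+2L+2L+L/2)\leq14NQL\leq n$. All weights are $1$ or $W$.

A key $e$ with label $x$ and direction $a$ lies on a cycle $C_e$ made of $e$, its link and, in each of its two modules, a leaf-to-root path, a stem, and the \emph{line} $(x,0),(x+a,1),\ldots,(x+La,L)$. The length of $C_e$ is
$$\ell=W+2\delta sW+7L\leq10L.$$
An edge between two layers of a module determines the direction and the starting point of the line containing it. So lines of different keys are edge-disjoint.

\medskip\noindent\emph{Choosing the matchings.}
Let $Y$ be the graph formed by the trees and the keys, with each branch regarded as one edge. It has maximum degree at most 3 and fewer than $4K$ vertices. A \emph{return} is a non-backtracking walk in $Y$ that has at most $15h$ edges, contains a key, and starts and ends in the same module. A key is \emph{good} if it lies on no return and its link is the only link between its two modules. We show that for some choice of the matchings at least half of the keys are good.

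Describe a walk in $Y$ by its first vertex and its sequence of moves: to the parent, to the left or right child, or across the key. The description determines, independently of the matchings, the position of each visited vertex within its module. Hence it determines whether the walk backtracks, and also the labels $x_1,\ldots,x_r$ of the keys crossed. There are at most $4K\cdot3\cdot2^{15h}$ descriptions of non-backtracking walks with at most $15h$ edges. Fix one. Between two consecutive keys the walk goes from a leaf to a different leaf of the same tree, so $x_i\neq x_{i-1}$ for $1<i\leq r$.

Reveal the matched pairs one at a time, as the walk needs them. Suppose that the modules visited before the $i$-th key is crossed are distinct. Then the only revealed pair containing the current module has label $x_{i-1}$, and for $i=1$ there is none. So the partner of this module under label $x_i$ is not yet revealed. It is uniform among at least $N-r\geq N/2$ modules, and it has been visited before with probability at most $2r/N$. Thus the walk is a return with probability at most $2(15h)^2/N$.

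A return contains at most $15h$ keys, so the expected number of keys on returns is at most
$$24K(15h)^3\,2^{15h}/N=o(K),$$
by~(\ref{eq:params}). For a given key, the probability that a second link joins its two modules is at most $Q/N=o(1)$. We may therefore fix the matchings so that at least $K/2$ keys are good.

\medskip\noindent\emph{Short cycles of good keys.}
Let $e$ be a good key, and let $C$ be a cycle through $e$ with $w(C)\leq\ell$. We show that $C=C_e$.

A branch has length $L/h$, so $C$ has at most $10h$ branches. Each key of $C$ is adjacent on $C$ to two branches, and no branch is adjacent to two keys. So $C$ has at most $15h$ edges of $Y$. The stems are the only connections between $Y$ and the rest of $G$, so $C$ contains an even number of them. This number is not zero, since otherwise $C$ would be a return containing $e$.

Let $P$ be the maximal subpath of $C$ that lies in $Y$ and contains $e$. It joins the roots of two different trees. Hence $w(P)\geq W+2\delta sW$, with equality only if $e$ is the only key of $P$. The rest of $C$ has length at most $7L$. It therefore consists of exactly two stems and a path $P'$ through layers and links, with $w(P')\leq3L$.

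Since $P$ is not a return, its ends lie in different modules. So $P'$ joins vertices in the last layers of different modules. It must use a link, at least $L$ edges before its first link, and at least $L$ edges after its last link. Thus $w(P')\geq3L$, and the bounds on $w(P)$ and $w(P')$ hold with equality.

It follows that $e$ is the only key of $P$, so $P$ and the two stems are those of $C_e$. Also, $P'$ uses exactly one link, which joins the two modules of $e$. As $e$ is good, this is the link of $e$. In each of the two modules, $P'$ goes between $(x,0)$ and $(x+La,L)$ in $L$ steps, where $x$ and $a$ are the label and direction of $e$. By~(\ref{eq:convex}) it follows the line. Hence $C=C_e$.

\medskip
So $C_e$ is the only short cycle for a good key $e$, and $\frag_G(e)=(\ell-W)/W\geq7hs>\sigma$. By Lemma~\ref{le:forced}, every $\sigma$-resilient $\sigma$-spanner contains both lines of every good key. It therefore has at least $KL=NQLb=\Omega(nb)=\Omega(Wn\log n)$ edges.
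\end{proof}

\subsection{Unbounded weights}

\begin{theorem}\label{th:lowerDP}
For every $\sigma\geq3$ we have $\rho(3n,\sigma,\infty)\geq\DP(n,n)$.
\end{theorem}
\begin{proof}
Take a graph $H$ with at most $n$ vertices, and at most $n$ pairs whose distances cannot be preserved with fewer than $\DP(n,n)$ edges. Let $\Lambda$ exceed the total weight of $H$. For each pair $(x,y)$ add new vertices $x',y'$, edges $(x,x')$ and $(y,y')$ of weight $\Lambda$, and an edge $e=(x',y')$ of weight $\Lambda/\sigma$.

An $x'$--$y'$ path avoiding $e$ starts with $(x',x)$ and ends with $(y,y')$. If it leaves $H$ in between, its length is at least $4\Lambda$. So every backup path for $e$ has length $2\Lambda+d_H(x,y)$ and contains a shortest $x$--$y$ path of $H$. In particular, $e$ has fragility above $\sigma$. By Lemma~\ref{le:forced}, every $\sigma$-resilient $\sigma$-spanner contains a shortest path of $H$ for each pair.
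\end{proof}

\section{On sparser $\sigma$-resilient spanners}\label{se:spanners}

We now turn to the upper bound. In this section $G$ has $n$ vertices, $m$ edges and aspect ratio $W$, and $S$ is a $t$-spanner of $G$ with $t\leq\sigma$. Let
$$F=\{e\in S:\ \frag_S(e)>\sigma\text{ and $e$ is not a bridge of }G\}.$$
By Lemma~\ref{le:few}, applied to $S$, we have $|F|\leq\gamma$.

\subsection{A greedy algorithm for $\sigma$-resilient spanners}\label{se:algorithm}

As in~\cite[Theorem 5]{AFIR}, it is enough to provide a short cycle for each edge of $F$.

\begin{lemma}\label{le:correct}
If $S\subseteq R\subseteq G$ and $R$ contains a short cycle for every $e\in F$, then $R$ is a $\sigma$-resilient $t$-spanner of $G$.
\end{lemma}
\begin{proof}
The stretch is inherited from $S$. Let $e=(u,v)\in R$. If $e\notin S$, then $d_{R\setminus e}(u,v)\leq d_S(u,v)\leq t\cdot w(e)$, so $\frag_R(e)\leq\sigma$ by~(\ref{eq:frag}). If $e\in F$, then $d_{R\setminus e}(u,v)=d_{G\setminus e}(u,v)$, so $\frag_R(e)=\frag_G(e)$. If $e\in S\setminus F$, then either $\frag_G(e)=\infty$ or $\frag_R(e)\leq\frag_S(e)\leq\sigma$.
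\end{proof}

The algorithm of~\cite{AFIR} breaks ties between short cycles so that they overlap as much as possible. Ours, shown in Figure~\ref{fi:alg}, breaks ties arbitrarily and relies on the order in which the edges are treated.

\begin{figure}[ht]
\noindent\hrulefill
\begin{small}
\begin{tabbing}
99. \=\qquad\=\qquad\=\kill
\textbf{Algorithm} OrderedCycles($G$, $S$, $\sigma$)\\
\textbf{input:} a graph $G$, a $t$-spanner $S$ of $G$, and a number $\sigma\geq t$\\
\textbf{output:} a $\sigma$-resilient $t$-spanner containing $S$\\[1mm]
1. \> compute $F$, and $c_G(e)$ for every $e\in F$\\
2. \> \textbf{let} $Z=\emptyset$\\
3. \> \textbf{for each} $e\in F$, in nondecreasing order of $c_G(e)$\\
4. \>\> \textbf{if} $e\notin Z$\\
5. \>\>\> \emph{select} $e$, and add to $Z$ the edges of any short cycle $C_e$ for $e$\\
6. \> \textbf{return} $R=S\cup Z$
\end{tabbing}
\end{small}
\caption{Algorithm \Alg.}\label{fi:alg}
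\noindent\hrulefill
\end{figure}

\begin{lemma}\label{le:selected}
Algorithm \Alg\ returns a $\sigma$-resilient $t$-spanner. Moreover, if $X$ is the set of selected edges, then $G\setminus X$ has the same connected components as $G$.
\end{lemma}
\begin{proof}
An edge $e\in F$ that is not selected lies on a cycle $C_{e'}$ added earlier. Since $w(C_{e'})=c_G(e')\leq c_G(e)$, this is a short cycle for $e$ too. So Lemma~\ref{le:correct} applies.

Let $e_1,\ldots,e_q$ be the selected edges, in order. By the test in Line 4, $C_{e_i}$ contains no $e_j$ with $j>i$. Thus the endpoints of $e_i$ are joined by a path whose edges lie in $G\setminus X$ or in $\{e_1,\ldots,e_{i-1}\}$. By induction on $i$, they are connected in $G\setminus X$.
\end{proof}

\subsection{Bounding the size through cycle bases}\label{se:size}

We need a form of the known bounds on short cycle bases (see~\cite{CycleSurvey}). We include the proof, whose second phase is the argument of Rizzi~\cite{Rizzi09}.

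\begin{lemma}\label{le:basis}
For every integer $j\geq1$, every $n$-vertex graph $H$ has a cycle basis $B_1,\ldots,B_q$ with $\sum_i|B_i|=O(j|H|+jn^{1+1/j})$.
\end{lemma}
\begin{proof}
We repeatedly record a cycle and delete one of its edges, until no cycle remains. Each deletion lowers the dimension of the cycle space by one, and each recorded cycle has an edge that lies on no later one. So the recorded cycles form a basis. Let $\lambda=\ceil{\log n}$. Note that $\lambda=O(jn^{1/j})$, since $n^{1/j}\geq(\ln n)/j$.

In the first phase, while more than $3n$ edges remain, we record a cycle with the fewest edges. By~(\ref{eq:girth}) it has at most $2\lambda$ edges. If it has more than $2i$ edges, then at most $\gamma(n,i)\leq2n^{1+1/i}$ edges remain, so this happens at most $2n^{1+1/i}$ times. The total number of edges recorded in this phase is therefore at most
$$2j|H|+4n\sum_{j\leq i<\lambda}n^{1/i}.$$
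The function $x^2n^{1/x}$ decreases for $0<x\leq(\ln n)/2$. So the terms with $i\leq(\ln n)/2$ add up to at most $j^2n^{1/j}\sum_{i\geq j}i^{-2}\leq2jn^{1/j}$. There are at most $\lambda$ other terms, each less than $8$. Thus the first phase is within the claimed bound.

The second phase starts with at most $3n$ edges. Before each step we repeatedly discard vertices of degree at most one, which destroys no cycle. The remaining edges split into \emph{chains}: maximal paths, possibly closed, whose inner vertices have degree two. A component that is a cycle counts as one chain.

If any edge remains, some cycle consists of at most $2\lambda$ chains. This is clear if a component is a cycle. Otherwise, replacing chains by edges gives a multigraph of minimum degree at least 3, and if it had no cycle of at most $2\lambda$ edges, it would have at least $3\cdot2^{\lambda-1}>n$ vertices. We record such a cycle and delete an edge from its chain with the most edges. The rest of that chain is then discarded. So we record at most $2\lambda$ edges per edge removed, and at most $6\lambda n$ edges in the whole phase.
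\end{proof}

\begin{theorem}\label{th:size}
Algorithm \Alg\ adds $O(W\gamma\cdot\min\{k,\log n\})$ edges to $S$. In particular, it adds $O(kWn^{1+1/k})$ edges.
\end{theorem}
\begin{proof}
Let $X=\{e_1,\ldots,e_q\}$ be the set of selected edges, so $q\leq|F|\leq\gamma$. By Lemma~\ref{le:selected}, $G$ has a spanning forest $T$ disjoint from $X$. The graph $H=T\cup X$ has at most $n-1+\gamma\leq2\gamma$ edges, and $T$ is a spanning forest of it.

Let $B_1,\ldots,B_q$ be any cycle basis of $H$. The restrictions of these cycles to $X$ form a basis of $\mathbb{F}_2^X$, so the $q\times q$ incidence matrix between the cycles and the edges of $X$ is nonsingular. Some term in the expansion of its determinant is nonzero. After renumbering the cycles, we therefore have $e_i\in B_i$ for all $i$. Since $C_{e_i}$ is a shortest cycle of $G$ through $e_i$,
$$w_{\min}\,|C_{e_i}|\leq w(C_{e_i})\leq w(B_i)\leq w_{\max}\,|B_i|.$$
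Hence $|Z|\leq W\sum_i|B_i|$. Lemma~\ref{le:basis} with $j=2k$, together with~(\ref{eq:girth}), gives a basis with
$$\sum_i|B_i|=O\bigl(k\gamma+kn^{1+1/(2k)}\bigr)=O(k\gamma).$$
With $j=\ceil{\log n}$ it gives a basis with $\sum_i|B_i|=O(\gamma\log n)$.
\end{proof}

The basis appears only in the analysis, and the algorithm never computes it. We also note that the hypothesis on the stretch of $S$ can be removed at no cost in size.

\begin{corollary}\label{co:any}
Every subgraph $S_0$ of $G$ is contained in a $\sigma$-resilient $(2k-1)$-spanner of $G$ with $|S_0|+O(W\gamma\cdot\min\{k,\log n\})$ edges.
\end{corollary}
\begin{proof}
Add to $S_0$ a $(2k-1)$-spanner with at most $\gamma$ edges~\cite{ADDJS93}, and run Algorithm \Alg.
\end{proof}

For example, take for $S_0$ the spanners of~\cite{BKMP10,Chechik13}. Then every unweighted graph has a $(2k-1)$-resilient $(k,k-1)$-spanner with $O(kn^{1+1/k})$ edges, a $5$-resilient $(1,6)$-spanner with $O(n^{4/3})$ edges, and a $5$-resilient $(1,4)$-spanner with $\tilde O(n^{7/5})$ edges. The bound of~\cite{AFIR} for resilient $(\alpha,\beta)$-spanners is $O(n^{3/2})$.

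\subsection{Computing the short cycles}\label{se:computing}

One shortest path tree yields short cycles for all the edges at its root. This is the idea of the single-cross backup paths of~\cite[Lemma 9]{AFIR}, of which we need only a simple version.

\begin{lemma}\label{le:tree}
Let $e=(r,v)$ be an edge that is not a bridge, and let $T$ be a shortest path tree rooted at $r$. If $e\notin T$, put $(y,z)=e$. Otherwise let $(y,z)$ minimize $d_G(r,y)+w(y,z)+d_G(r,z)$ among the edges other than $e$ that have $z$ in the subtree of $v$ and $y$ outside it. Then $(y,z)$ and the paths of $T$ from $r$ to $y$ and to $z$ form a short cycle for $e$.
\end{lemma}
\begin{proof}
If $e\notin T$, the path of $T$ from $r$ to $v$ is a shortest path avoiding $e$. Suppose that $e\in T$. Any cycle through $e$ contains $r$ and a second edge $(y',z')$ with exactly one endpoint in the subtree of $v$. So its length is at least $d_G(r,y')+w(y',z')+d_G(r,z')$. The paths of $T$ from $r$ to $y$ and to $z$ meet only at $r$, and the second contains $e$. With $(y,z)$ they form a cycle through $e$ that attains the least of these lower bounds.
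\end{proof}

\begin{theorem}\label{th:time}
Algorithm \Alg\ can be implemented in $O(mn+n^2\log n)$ time.
\end{theorem}
\begin{proof}
For each vertex $r$, compute and store a shortest path tree in $O(m+n\log n)$ time, marking each vertex with the child of $r$ from which it descends. One scan of the edges then finds the edge $(y,z)$ of Lemma~\ref{le:tree}, and the value $c_G(e)$, for all edges $e$ incident to $r$. A tree edge at $r$ without a candidate $(y,z)$ is a bridge. The same computation in $S$ gives the values $c_S(e)$, and hence $F$ by~(\ref{eq:frag}). Sorting takes $O(m\log n)$ time. Each of the at most $m$ selected cycles is read from a stored tree in $O(n)$ time.
\end{proof}

\subsection{The optimal size}\label{se:optimal}

Lemma~\ref{le:tree} also gives a bound that does not depend on the weights.

\begin{lemma}\label{le:upperDP}
The spanner $S$ can be made $\sigma$-resilient by adding at most $2\,\DP(n,\gamma)+\gamma$ edges.
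\end{lemma}
\begin{proof}
Perturb the weights so that distinct edge sets have distinct weights, while all strict inequalities between weights of edge sets are kept. For each $e\in F$, take the short cycle for $e$ under the new weights. It is also a short cycle under the old ones, so by Lemma~\ref{le:correct} it suffices to add these cycles. By Lemma~\ref{le:tree}, each consists of one edge and two shortest paths of the perturbed graph. Shortest paths are unique there, so the union of any $\gamma$ of them has at most $\DP(n,\gamma)$ edges.
\end{proof}

We can now put the upper and lower bounds together.

\begin{theorem}\label{th:main}
Let $\sigma\geq3$, $k=\floor{(\sigma+1)/2}$ and $\gamma=\gamma(n,k)$.
\begin{itemize}
\item[(a)] If $\sigma$ is fixed and $W=O((n^2/\gamma)^{1/3})$, which holds for all $W\leq n^{(k-1)/(3k)}$, then
$$\rho(n,\sigma,W)=\Theta(W\gamma).$$
\item[(b)] If $\sigma\geq\log n$ and $\sigma W\leq n^{1/50}$, then $\rho(n,\sigma,W)=\Theta(Wn\log n)$.
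\item[(c)] If $\sigma(n^2/\gamma)^{1/3}\leq W\leq\infty$, then $\rho(n,\sigma,W)$ is $\Omega((n\gamma)^{2/3})$ and $O(\DP(n,\gamma))$.
\item[(d)] If $\sigma\geq\log n$, then $\DP(\floor{n/3},\floor{n/3})\leq\rho(n,\sigma,\infty)=O(\DP(n,n))$.
\end{itemize}
All the upper bounds are attained by $(2k-1)$-spanners.
\end{theorem}
\begin{proof}
For the upper bounds, start from a $(2k-1)$-spanner with at most $\gamma$ edges. By~(\ref{eq:girth}) we have $n^{(k-1)/(3k)}=O((n^2/\gamma)^{1/3})$, and $\gamma=O(n)$ when $\sigma\geq\log n$.

In (a) we have $W\gamma=O((n\gamma)^{2/3})$, so the claim follows from Theorems~\ref{th:size} and~\ref{th:lowerW}. Part (b) follows from Theorems~\ref{th:size} and~\ref{th:lowerlog}. For (c), use Theorem~\ref{th:lowerW} and Lemma~\ref{le:upperDP}. Here $\DP(n,\gamma)\geq\gamma$, as one sees by taking as pairs the edges of an unweighted graph with $\gamma$ edges. For (d), use Theorem~\ref{th:lowerDP} and (c), and note that splitting the pairs into groups gives $\DP(n,\gamma)\leq\ceil{\gamma/n}\DP(n,n)$.
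\end{proof}

For $\sigma=3,5,9$ the order of $\gamma$ is known, and part (a) gives the sizes $\Theta(Wn^{3/2})$, $\Theta(Wn^{4/3})$ and $\Theta(Wn^{6/5})$, for $W$ up to $n^{1/6}$, $n^{2/9}$ and $n^{4/15}$ respectively.

\section{Conclusions and open problems}\label{se:conclusions}

For fixed $\sigma$ and weights up to a polynomial threshold, the worst-case size of a resilient spanner is $\Theta(W)$ times that of an ordinary spanner of stretch $\sigma$. For logarithmic $\sigma$ the factor is $\Theta(W\log n)$. The same greedy algorithm attains both bounds. Two gaps remain.

The first concerns very large weights. Coppersmith and Elkin~\cite{CE06} proved that $\DP(n,p)$ is $\Omega((np)^{2/3})$ and $O(n\sqrt p)$ for $n\leq p\leq\binom n2$, and Lin~\cite{Lin26} recently lowered the upper bound to $O(n^{3/2}\sqrt{\log\log n/\log n})$ for $p=\Theta(n)$. Theorem~\ref{th:main}(c) thus places $\rho(n,\sigma,\infty)$ between $\Omega((n\gamma)^{2/3})$ and $O(n\sqrt\gamma)$. The latter bound also follows from Theorems 7 and 8 of~\cite{AFIR}. For $\sigma=3$ these bounds are $n^{5/3}$ and $n^{7/4}$. If the lower bound of~\cite{CE06} is tight, then our results give $\rho(n,\sigma,W)=\Theta(\min\{W\gamma,(n\gamma)^{2/3}\})$ for every fixed $\sigma$ and every $W$. By Theorem~\ref{th:main}(d), determining the exponent of $\rho(n,\sigma,\infty)$ for logarithmic $\sigma$ is equivalent to determining that of $\DP(n,n)$.

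The second concerns thresholds $\sigma$ that tend to infinity more slowly than $\log n$. There the bounds $\Omega(W\gamma/\sigma)$ and $O(\sigma W\gamma)$ differ by a factor of order $\sigma^2$, and we do not know the exact dependence on $\sigma$.

\end{document}
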